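# Exact super-horizon photon modes during inflation with vacuum polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the nonlocal Maxwell equation that Prokopec and Woodard derived for photons coupled to a massless, minimally coupled charged scalar in de Sitter space. The inflationary vacuum polarization is diagonal on the mode functions of the scalar. For every wave number and coupling, this reduces the problem to a second order ordinary differential equation in frequency. The exact solution does not obey the Airy oscillator law obtained previously. After $N=\ln a$ e-foldings the envelope of the electric field is $a^{-3/2}N^{1/4}\exp(-\sqrt{\pi\alpha N/2})$, rather than $a^{-3/2}N^{-1/4}$. The frozen magnetic amplitude, formerly known only numerically, is found in closed form with relative error $O(\alpha)$, uniformly in the wave number. It departs from its vacuum value at order $\sqrt\alpha$ and falls like $1/\ln^2(k/H)$ at large $k$.

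## I. Introduction

Light charged scalars polarize the vacuum during inflation, but the motion of a photon through this medium is known only approximately. Davis, Dimopoulos, Prokopec and Törnkvist argued from mean field theory that the photon becomes massive [1]. Prokopec, Törnkvist and Woodard supported this by computing the one loop vacuum polarization [2]. Prokopec and Woodard then studied the resulting effective Maxwell equation [3]. They concluded that the vector potential freezes, that its time derivative becomes an Airy oscillator, and that the constants in this asymptotic form must be found numerically.

Later work has gone in other directions. A scalar mass permits a de Sitter invariant vacuum polarization [4], and Bianchi, Ployet, Sleight and Taronna have recently used it to obtain the one loop falloff of the electric field for general mass [5]. Stochastic inflation gives the equilibrium state of the scalar and an average photon mass [6]. Field strength correlators have been computed at one loop in power-law inflation [7] and given a spectral representation in de Sitter space [8]. To our knowledge, Ref. [3] remains the best available solution for the photon modes with a massless scalar.

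The difficulty is best seen by comparison with flat space. There one can sum all insertions of the vacuum polarization because plane waves diagonalize both it and the wave operator. Harmonic analysis does the same for de Sitter invariant self-energies [5, 9]. The propagator of the massless scalar breaks de Sitter invariance, so that method is not available. We shall instead find a basis which diagonalizes the vacuum polarization alone. In this basis the wave operator is still a differential operator of second order.

We use conformal coordinates, with $g_{\mu\nu}=a^2\eta_{\mu\nu}$ and $a=-1/(H\eta)$. The Lagrangean density is

$$
-\tfrac14\eta^{\mu\rho}\eta^{\nu\sigma}F_{\mu\nu}F_{\rho\sigma}-a^2\eta^{\mu\nu}(\partial_\mu-ieA_\mu)\phi^*(\partial_\nu+ieA_\nu)\phi . \tag{1}
$$

Consider a transverse plane wave of wave number $k$ and amplitude $\epsilon$, and define

$$
z=-k\eta=\frac{k}{aH},\qquad w=\frac kH,\qquad \lambda=\frac{2\alpha}{\pi},\qquad \ell=\ln w+\gamma_E-\frac54 , \tag{2}
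$$

where $\alpha=e^2/4\pi$. The effective field equation, in the form given at the start of Sec. III A of Ref. [3], is

$$
\mathcal L\epsilon\equiv z^2(\epsilon''+\epsilon)+\lambda\,\mathcal V\epsilon=0, \tag{3}
$$

$$
\mathcal V\epsilon(z)=\ell\,\epsilon(z)+\int_z^\infty dz'\Big[\mathrm{ci}(z'-z)-\frac{\sin(z'-z)}{z'}\Big]\epsilon'(z') . \tag{4}
$$

Here $\mathrm{ci}$ is the cosine integral, and the region $z'>z$ is the past. The operator $\mathcal V$ contains the inflationary part of the one loop vacuum polarization. As in Ref. [3], the flat space and anomaly parts are omitted from (3).

We treat two initial conditions. In the first, the photon is a positive frequency wave in the far past, $\epsilon\to e^{iz}$. In the second, which is that of Ref. [3], data are given at $a=1$. One then sets $\epsilon=0$ for $z>w$, and the jump of $\epsilon$ reproduces the initial value term of that paper. The late-time law proposed there is

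$$
\partial_N\epsilon\simeq a^{-1/2}\times\Big\{\text{Airy function of }-\lambda^{1/3}\big(N-\tfrac14-\tfrac1{4\lambda}\big)\Big\}, \tag{5}
$$

whose envelope is $a^{-1/2}N^{-1/4}$.

In section II we solve (3) exactly. In section III we derive the law which replaces (5), compute the asymptotic constants, and estimate the effect of the omitted one loop terms. Section IV gives the consequences for the physical fields. The necessary bounds are proved in Appendix A, and the initial value problem at $a=1$ is solved in Appendix B.

## II. Photon dynamics in frequency space

Consider the functions

$$
u_p(z)=(1+pz)e^{-pz},\qquad \mathrm{Re}\,p>0 . \tag{6}
$$

For $p\to-iy$ they become the mode functions of a massless, minimally coupled scalar with wave number $yk$. Thus $p$ is a complex frequency in units of $k$. We write $q=\sqrt{1+p^2}$, with the branch that is positive for real $p$.

We shall need three Laplace transforms,

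$$
\int_0^\infty\! dx\,e^{-px}\,\big\{\mathrm{ci}\,x,\;\;x\,\mathrm{ci}\,x,\;\;\sin x\big\}
=\Big\{-\frac{\ln q}{p},\;\;\frac1{q^2}-\frac{\ln q}{p^2},\;\;\frac1{q^2}\Big\}. \tag{7}
$$

The first is familiar from the flat space kernel of semiclassical linear response theory [10]. Since $\partial_zu_p=-p^2ze^{-pz}$, the integral in (4) with $\epsilon=u_p$ is

$$
-p^2e^{-pz}\int_0^\infty dx\,e^{-px}\big[(z+x)\,\mathrm{ci}\,x-\sin x\big]=(1+pz)e^{-pz}\ln q .
$$

The terms $1/q^2$ have canceled, and $u_p$ is an eigenfunction of the vacuum polarization,

$$
\mathcal V u_p=M(p)\,u_p,\qquad M(p)=\ell+\ln q . \tag{8}
$$

The tree order operator can also be traded for an operator in $p$,

$$
z^2(\partial_z^2+1)u_p=\mathcal D u_p,\qquad
\mathcal D\equiv p^2\partial_p\,(1+p^{-2})\,\partial_p=(1+p^2)\partial_p^2-\frac2p\,\partial_p . \tag{9}
$$

Indeed, both sides equal $z^2e^{-pz}(1+pz-p^2+p^3z)$. This is an elementary instance of the bispectral property studied by Duistermaat and Grünbaum [11]. The operator $\mathcal D$ obeys Green's identity,

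$$
\frac{U\mathcal Dv-v\mathcal DU}{p^2}=\partial_p\mathcal W[U,v],\qquad
\mathcal W[U,v]=(1+p^{-2})(U\partial_pv-v\partial_pU). \tag{10}
$$

It follows from (8)–(10) that $\int dp\,p^{-2}U(p)u_p(z)$ solves (3), up to surface terms, provided

$$
\Big[(1+p^2)\partial_p^2-\frac2p\,\partial_p+\lambda\Big(\ell+\frac12\ln(1+p^2)\Big)\Big]U=0 . \tag{11}
$$

To remove the surface terms we start the integral at the threshold $p=-i$, where $1+p^{-2}$ vanishes, and we take the solution of (11) with $U(-i)=1$. It is the sum of the iterates of

$$
U(p)=1-\lambda\int_{-i}^p\frac{dp_1\,p_1^2}{1+p_1^2}\int_{-i}^{p_1}\frac{dp_2}{p_2^2}\,M(p_2)U(p_2). \tag{12}
$$

Appendix A shows that this series converges for all $\lambda$, and that $\partial_pU$ has only a logarithmic singularity at threshold. It also shows that, for large $p$ with $|\arg p|\le\pi/2$ and any $\delta>0$,

$$
U=p^{1/2}\big[C_A\,\mathrm{Ai}(-\xi)+C_B\,\mathrm{Bi}(-\xi)\big]+O(|p|^{-3/2+\delta}),\qquad
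\xi=\lambda^{1/3}\Big(\ell+\ln p-\frac1{4\lambda}\Big). \tag{13}
$$

The constants $C_A$ and $C_B$ are not both zero, and $U=O(|p|^{1/2+\delta})$.

Our first main result is that the exact mode function is

$$
\boxed{\;\epsilon(z)=-i\int_{-i}^{-i+\infty}\frac{dp}{p^2}\,U(p)\,(1+pz)e^{-pz}\;} \tag{14}
$$

Let us complete the verification. We may act with $\mathcal V$ under the integral sign because $(z+x)\,\mathrm{ci}\,x-\sin x=O(1/x)$ at large $x$, so the $x$ integral of the absolute value grows only logarithmically at threshold. Equations (8)–(11) then reduce $\mathcal L\epsilon$ to the surface term $-i\mathcal W[U,u_p]$, which vanishes at both ends.

Next, use $u_p/p^2=-\partial_p(e^{-pz}/p)$ to integrate (14) by parts, and separately differentiate (14). This gives

$$
\epsilon=e^{iz}-i\int_{-i}^\infty\frac{dp}{p}\,e^{-pz}\,\partial_pU,\qquad
\partial_N\epsilon=-iz^2\int_{-i}^\infty dp\,e^{-pz}\,U(p). \tag{15}
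$$

Hence $\epsilon-e^{iz}$ and its derivative are $O(\ln z/z)$ in the far past.

No other solution has this behavior. Any such solution obeys

$$
\epsilon(z)=e^{iz}-\lambda\int_z^\infty \frac{dz'}{z'^2}\sin(z'-z)\,\mathcal V\epsilon(z'),
$$

while $|\mathcal V\epsilon(z)|\le C\ln(2+z)\sup_{z'\ge z}(|\epsilon|+|\epsilon'|)$. Because $\ln z/z^2$ is integrable at infinity, Gronwall's inequality gives uniqueness.

## III. Late-time behavior of superhorizon photons

### A. Asymptotic analysis

By (13) and dominated convergence, the vector potential freezes at the value

$$
\epsilon_\infty=-i\int_{-i}^\infty\frac{dp}{p^2}\,U(p). \tag{16}
$$

The approach to this value is governed by the second of Eqs. (15). The Airy function of (13) depends on the logarithm of the *frequency*, and we must still transform it to the time domain.

For this purpose define

$$
G(\sigma)=\exp\Big[-\sigma\ell-\frac1\lambda\Big(\frac{\sigma^2}2+\frac{\sigma^3}3\Big)\Big],\qquad
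\mathcal N=\lambda^{1/3}e^{\ell/2-1/(12\lambda)} .
$$

Let $\mathcal C_\pm$ be the contours that run vertically from $-1\pm i\infty$ to $-1$, and then along the real axis to $+\infty$. The substitution $\sigma=-\frac12-\lambda^{1/3}u$ produces the standard Airy integrals [12],

$$
\int_{\mathcal C_\pm}d\sigma\,G(\sigma)\,p^{-\sigma}=\pi\mathcal N\,p^{1/2}\big[\mathrm{Bi}(-\xi)\mp i\,\mathrm{Ai}(-\xi)\big]. \tag{17}
$$

Now move the path in (15) onto the real axis for $p\ge1$. The finite part of the path contributes $O(z^2)$. So does the remainder in (13), because it is integrable. In the leading term we insert (17) and use

$$
z^2\int_1^\infty dp\,p^{-\sigma}e^{-pz}=\Gamma(1-\sigma)z^{1+\sigma}-z^2\sum_{j=0}^\infty\frac{(-z)^j}{j!\,(j+1-\sigma)} .
$$

We shift the ends of $\mathcal C_\pm$ to $+\infty\pm i$, away from the poles of the separate terms. The sum then also contributes $O(z^2)$, and we arrive at

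$$
\partial_N\epsilon=\sum_\pm\frac{\pm C_A-iC_B}{2\pi\mathcal N}\int_{\mathcal C_\pm}d\sigma\,G(\sigma)\,\Gamma(1-\sigma)\,z^{1+\sigma}+O(z^2). \tag{18}
$$

Without the Gamma function these integrals would be Airy functions of time.

For large $N$ the factor $Gz^\sigma$ has saddle points at $\sigma=-\frac12\pm i\omega$, where

$$
\omega^2+\tfrac14=\lambda(\ell-\ln z)=\lambda\big(N+\gamma_E-\tfrac54\big). \tag{19}
$$

We follow the paths of steepest descent, keeping them at least a unit distance from the real axis. At a distance $d$ from the saddle, $\ln|Gz^\sigma|$ has dropped by at least a constant times $(\omega d^2+d^3)/\lambda$. By Stirling's formula, $\ln\Gamma(1-\sigma)$ has changed by only $O(d\ln(\omega+d))$.

The Gamma function may therefore be replaced by its value at the saddle. The term linear in the displacement integrates to zero at leading order, so the relative error is $O(\ln^2\omega/\omega)$. What remains is (17) at $p=1/z$. We use the large argument form of the Airy functions, together with $|\Gamma(\frac32+i\omega)|^2=\pi(\omega^2+\frac14)/\cosh\pi\omega$. This yields our second main result,

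$$
\boxed{\;\partial_N\epsilon=-i\lambda^{1/6}z^{1/2}\sqrt{\frac{\omega^2+\frac14}{\omega\cosh\pi\omega}}\;\Big[C_A\cos\Theta-C_B\sin\Theta+O\Big(\frac{\ln^2\omega}{\omega}\Big)\Big]\;} \tag{20}
$$

with

$$
\Theta=\frac{2\omega^3}{3\lambda}-\frac\pi4+\arg\Gamma\big(\tfrac32+i\omega\big).
$$

Equation (20) holds as $N\to\infty$ for any fixed $k$ and $\alpha>0$. Appendix B shows that it also holds, with different constants, for arbitrary data at $a=1$.

The envelope of (20) is $a^{-1/2}N^{1/4}e^{-\frac\pi2\sqrt{\lambda N}}$. Its ratio to the envelope of (5) tends to zero, and the two phases drift apart like $\sqrt N\ln N$. No choice of constants reconciles them.

The origin of the discrepancy can be located. In deriving (5), Ref. [3] replaced $\mathrm{ci}(z'-z)$ by $\mathrm{ci}(z')$ on the ground that $z$ is exponentially small. Outside the horizon the difference is $\ln(1-z/z')$. It is of order one throughout the most recent e-folding, and its integral against the oscillating solution does not become negligible.

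### B. Weak coupling analysis

We now compute $\epsilon_\infty$, $C_A$ and $C_B$. The method is to apply Green's identity to $U$ and a trial function. We assume $\ell\ge0$, that is $k\gtrsim1.96H$, and we take $\lambda$ below a sufficiently small constant that does not depend on $\ell$. The frequency integrals are rotated to the ray $p=-i\cosh t$, on which $q=-i\sinh t$. For (16) this is allowed by (13).

From (9) one finds $\mathcal Dq^{-\sigma}=\sigma(\sigma+1)q^{-\sigma}-\sigma^2q^{-\sigma-2}$. Solving the resulting recursion gives the eigenfunctions

$$
\varphi_\sigma=q^{-\sigma}F_\sigma,\qquad
F_\sigma={}_2F_1\Big(\frac\sigma2,\frac\sigma2;\sigma+\frac32;\frac1{q^2}\Big),\qquad
\mathcal D\varphi_\sigma=\sigma(\sigma+1)\varphi_\sigma . \tag{21}
$$

The logarithmic connection formula for ${}_2F_1$ [12] shows that $\varphi_\sigma\sim-\kappa(\sigma)\ln t$ at threshold, with

$$
\kappa(\sigma)=\frac{2e^{i\pi\sigma/2}\,\Gamma(\sigma+\frac32)}{\Gamma(\frac\sigma2)\Gamma(\frac{\sigma+3}2)}
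=\sigma+\Big(1-\ln2+\frac{i\pi}2\Big)\sigma^2+O(\sigma^3). \tag{22}
$$

Consequently $\mathcal W[U,\varphi_\sigma]\to-i\kappa(\sigma)$ there.

Set $R_\sigma=(\partial_\sigma+\ln q)\varphi_\sigma=q^{-\sigma}\partial_\sigma F_\sigma$. Since $\lambda\partial_\sigma G=-[\sigma(\sigma+1)+\lambda\ell]G$, we have

$$
(\mathcal D+\lambda M)\,G\varphi_\sigma=-\lambda\,\partial_\sigma(G\varphi_\sigma)+\lambda\,GR_\sigma . \tag{23}
$$

We also define

$$
K(\sigma)=\kappa(\sigma)+i\lambda\rho(\sigma),\qquad
\rho(\sigma)=\int_{-i}^{-i\infty}\frac{dp}{p^2}\,U R_\sigma . \tag{24}
$$

Appendix A proves that $\rho$ is analytic and obeys $|\rho(\sigma)|\le C|\sigma|e^{C|\sigma|^2}$ for $\mathrm{Re}\,\sigma\ge-1$. The constant $C$ is independent of $\lambda$ and $\ell$.

Take $v=\int d\sigma\,G\varphi_\sigma$ and integrate (10) along the ray. There are two useful choices for the $\sigma$ contour.

1. On $[0,\infty)$, the total derivative in (23) contributes $\lambda\varphi_0=\lambda$. Its integral against $U/p^2$ is $i\lambda\epsilon_\infty$. The Wronskian vanishes at infinity, because $v=O(1)$ and $\partial_pv=O(1/p)$.

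2. On $\mathcal C_\pm$, the total derivative contributes nothing. Now $v$ differs from (17) by $O(1/p)$, and the Wronskian at infinity is $-\lambda^{1/3}\mathcal N(C_A\pm iC_B)$.

In both cases the threshold contributes $i\int d\sigma\,G\kappa$. We obtain the exact relations

$$
\epsilon_\infty=\frac1\lambda\int_0^\infty d\sigma\,GK,\qquad
C_A\pm iC_B=\frac{i}{\lambda^{1/3}\mathcal N}\int_{\mathcal C_\pm}d\sigma\,GK . \tag{25}
$$

The unknown function $U$ enters them only through the small term $\lambda\rho$.

It is convenient to introduce

$$
L=\ell+\ln2-\frac{i\pi}2=\ln\frac{2k}{H}+\gamma_E-\frac54-\frac{i\pi}2 .
$$

For $\sigma\ge0$, Eqs. (22) and (24) give

$$
e^{-\sigma\ell}K=\sigma e^{-\sigma L}\big[1+\sigma+O\big((\sigma^2+\lambda)e^{C\sigma^2}\big)\big].
$$

Consider averages with the positive weight $\sigma e^{-\sigma\ell-\sigma^2/2\lambda}$. Raising $\ell$ lowers the average of any increasing function of $\sigma$. The average of $\sigma^je^{C\sigma^2}$ is therefore $O(\lambda^{j/2})$ uniformly in $\ell\ge0$. Expanding $e^{-\sigma^3/3\lambda}$ to first order, we find

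$$
\epsilon_\infty=\frac{1+O(\lambda)}{\lambda}\int_0^\infty d\sigma\,\sigma\,e^{-\sigma L-\sigma^2/2\lambda}\Big(1+\sigma-\frac{\sigma^3}{3\lambda}\Big). \tag{26}
$$

The integral of $\partial_\sigma(\sigma^3e^{-\sigma L-\sigma^2/2\lambda})$ vanishes. This lets us replace the last two terms in the parentheses by $L\sigma^2/3$. The remaining integrals are Gaussian, and they give our third main result,

$$
\boxed{\;\epsilon_\infty=\Big[f(x)+\frac13\sqrt{\frac\alpha\pi}\;x f''(x)\Big]\big(1+O(\alpha)\big)\;} \tag{27}
$$

where

$$
f(x)=1-\sqrt\pi\,x\,e^{x^2}\mathrm{erfc}(x),\qquad x=\sqrt{\frac\alpha\pi}\;L .
$$

The error is uniform in $\ell\ge0$. The same estimate shows that $\epsilon_\infty$ equals the positive number $f(\ell\sqrt{\alpha/\pi})$ up to a relative error $O(\sqrt\alpha)$. At weak coupling, therefore, the frozen amplitude does not vanish for any of these wave numbers. Its limiting forms are

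$$
\epsilon_\infty\simeq1-\sqrt\alpha\,L\quad(\alpha\ell^2\ll1),\qquad\qquad
\epsilon_\infty\simeq\frac{\pi}{2\alpha L^2}\quad(\alpha\ell^2\gg1). \tag{28}
$$

For the oscillating part we hold $k$ fixed as $\lambda\to0$. The vertical portions of $\mathcal C_\pm$ contribute $O(\lambda^{1/2}e^{-1/(6\lambda)})$ to (25), and only they distinguish the two contours. The real portion is dominated by $\sigma=0$, where Laplace's method gives

$$
\sqrt{2\pi\lambda}\,\big[\lambda(1-L)-\lambda+O(\lambda^2)\big].
$$

Here the first term comes from the $\sigma^2$ term of $e^{-\sigma\ell}K$, and the second from $-\sigma^4/3\lambda$. Hence

$$
C_A=-i\sqrt{2\pi}\,\lambda^{5/6}L\;e^{1/(12\lambda)-\ell/2}\,\big(1+O(\lambda)\big),\qquad
\frac{C_B}{C_A}=O\big(\lambda^{-1}e^{-1/(6\lambda)}\big). \tag{29}
$$

The coefficient $C_A$ is exponentially large because the oscillation, and with it the decay like $a^{-1/2}$, only begins at $N\simeq1/(4\lambda)$.

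There are two checks. First, the constant $L$ can be obtained independently in perturbation theory. Equations (8) and (14) with $U=1$ show that $\mathcal Ve^{iz}\to-i\int_{-i}^\infty dp\,M/p^2=L$ as $z\to0$. This agrees with the perturbative mass $\lambda H^2\ln(k/H)$ of Ref. [2].

Second, for $\alpha=1/137$ and $k=40H$, the Taylor series of $f$ gives $\epsilon_\infty\approx0.74+0.09i$. If the phase is normalized at $a=1$, the real part is then about $0.64$ times its tree order value. Ref. [3] reports a factor of about $2/3$ at this wave number. The comparison is only indicative, since that paper does not state the coupling used and starts the evolution at a finite time.

### C. The flat space and anomaly terms

The terms omitted from (3) carry no explicit powers of $a$. However, two conformal time derivatives of the oscillating solution produce $a^2$, so these terms can also affect its envelope. In this subsection we include them by a formal asymptotic calculation. Unlike the results above, it comes with no error bounds, and it discards the runaway solution associated with the Landau pole.

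In frequency space the two terms [2, 4] amount to a susceptibility $\frac{\lambda}{12}[\ln a-\ln(kq/\bar\mu)]$, where $\bar\mu$ is proportional to the renormalization scale. We choose $\bar\mu=H$. Outside the horizon $q\to p$, and they add

$$
-\frac\lambda{12}\,z^2\partial_z(\ln z+\ln p)\,\partial_z
$$

to $\mathcal L$. Here $\ln p$ acts on a superposition of the functions $e^{-pz}$.

We use $\int_0^\infty dp\,p^se^{-pz}=\Gamma(1+s)z^{-1-s}$ and $\int_0^\infty dp\,p^{s-1}u_p=(1+s)\Gamma(s)z^{-s}$, in which a factor of $\ln p$ becomes $\partial_s$. The complete one loop operator then multiplies $a^s$ by

$$
s(s+1)\Big[1-\frac\lambda{12}\psi(1+s)\Big]+\lambda\Big[N+\gamma_E-\frac54+\psi(2+s)-\frac1s\Big], \tag{30}
$$

where $\psi=\Gamma'/\Gamma$. For $\mathrm{Re}\,s\le0$ this is understood by continuation, with the earlier history contributing to the constant and $O(a^{-2})$ terms.

Since $N$ enters (30) linearly, $\int ds\,c(s)a^s$ is a solution when $\lambda c'/c$ equals (30) at $N=0$. Without the new term, $s\,c(s)$ is just the integrand of (18) with $\sigma=-1-s$. With it, the integrand acquires the factor

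$$
\exp\Big[-\frac1{12}\int_0^sdu\,u(u+1)\,\psi(1+u)\Big].
$$

For $\lambda\to0$ at fixed $\lambda N$, we evaluate this factor at the saddle $s=-\frac12+i\omega$ and use $\mathrm{Im}\,\psi(\frac12+iy)=\frac\pi2\tanh\pi y$. Up to a constant, the envelope of $\partial_N\epsilon$ becomes

$$
a^{-1/2}\sqrt{\frac{\omega^2+\frac14}{\omega}}\;\exp\Big[-\frac\pi{24}\int_0^\omega dy\,\Big(y^2+\frac14+12\Big)\tanh\pi y\Big]. \tag{31}
$$

The term $12$ is the factor $(\cosh\pi\omega)^{-1/2}$ of (20).

Equation (31) describes a vector of mass $m^2=H^2(\omega^2+\frac14)$ which decays at the rate

$$
\Gamma_\gamma=\frac{\alpha}{12}\,\frac{m^2+12H^2}{H\omega}\,\tanh\pi\omega . \tag{32}
$$

For $m\gg H$ this tends to $\alpha m/12$, the flat space width for decay into a massless scalar pair. The next term has a simple meaning too. In flat space the absorptive part is proportional to $m^2(1-4m_\phi^2/m^2)^{3/2}$. Relative to conformal coupling, a minimally coupled scalar has $m_\phi^2=-2H^2$, and expanding to first order gives $m^2+12H^2$. The damping in (20) is thus the curvature correction to pair creation. For massive scalars, the absorptive origin of the corrected electric falloff was established in Ref. [5].

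## IV. Discussion

The physical fields of the plane wave have amplitudes $E=H\partial_N\epsilon/a$ and $B=k\epsilon/a^2$. For the effective equation (3) we have shown that

$$
E\sim a^{-3/2}N^{1/4}\,e^{-\sqrt{\pi\alpha N/2}},\qquad B\simeq\frac{k\,\epsilon_\infty}{a^2}, \tag{33}
$$

where the first relation refers to the envelope. The powers of the scale factor are those found in Ref. [3], but the remaining time dependence is different.

It is useful to compare (33) with local models. The tree order fields both fall like $a^{-2}$. A Proca field with $m^2=\lambda H^2N$ has $E\sim a^{-3/2}N^{1/4}$, but its vector potential does not freeze. The Airy oscillator (5) freezes, but has $E\sim a^{-3/2}N^{-1/4}$. The exact solution combines the Proca envelope and the frozen potential with a damping that none of these models contains.

The magnetic amplitude (27) is not analytic in $\alpha$. Perturbation theory gives a drift $\partial_N\epsilon\simeq-\lambda L$, and this drift persists for a number of e-foldings of order $\alpha^{-1/2}$. Modes that leave the horizon later than that are suppressed by the inverse square of $\ln(k/H)$.

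These results have limits. Equations (27) and (29) refer to a photon of positive frequency in the far past. They describe the coherent field, whereas the power spectrum also receives a contribution from current fluctuations [7]. Moreover, we have summed all insertions of the one loop vacuum polarization, and no other diagrams. For $n$ scalar flavors one replaces $\alpha$ by $n\alpha$, and the other diagrams vanish as $n\to\infty$ at fixed $n\alpha$ and $N$. For a single flavor we do not claim that they are negligible over the long times involved. Indeed, they eventually stop the growth of the average photon mass [6].

## Appendix A: Bounds on the frequency space solutions

Throughout, $C$ denotes a constant whose value may change from line to line.

**Convergence of the series.** Let $r$ be the arc length from $-i$ along a straight path into the right half-plane or down the imaginary axis. On a bounded path, the inner integral of (12) is at most $Cr(1+|\ln r|)\sup|U|$. The successive terms $U_j$ of the series therefore obey

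$$
\sup_{r'\le r}|U_{j+1}|\le C\lambda\int_0^r dr'\,(1+|\ln r'|)\sup_{r''\le r'}|U_j| .
$$

Thus $|U_j|\le(C\lambda)^j/j!$, and $\partial_pU=O(\ln r)$ at threshold. Equation (11) has no singular point with $\mathrm{Re}\,p>0$, so $U$ is analytic there.

**Large frequency.** In terms of $\tau=\ln p$, Eq. (11) reads

$$
U_{\tau\tau}-U_\tau+\lambda(\ell+\tau)U=\frac{2U_\tau}{1+p^2}+\lambda\Big[\ell+\tau-\frac{M}{1+p^{-2}}\Big]U .
$$

The coefficients on the right are $O(|\tau|\,|p|^{-2})$. The left side is annihilated by $p^{1/2}\mathrm{Ai}(-\xi)$ and $p^{1/2}\mathrm{Bi}(-\xi)$. For $|\mathrm{Im}\,\tau|\le\pi/2$, the Airy functions and their derivatives are $O(e^{C\sqrt{|\tau|}})=O(|p|^\delta)$.

Variation of parameters then gives a linear system $\partial_\tau\vec C=O(|p|^{-2+\delta})\,\vec C$ for the two coefficients. Its matrix is integrable, so $\vec C$ approaches a limit with error $O(|p|^{-2+\delta})$. The limit is independent of $\arg p$, and it vanishes only for the zero solution. This proves (13) and its derivative for every solution of (11).

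**A bound uniform in $\ell$.** On the ray $p=-i\cosh t$, Eq. (11) becomes

$$
U_{tt}+(\coth t-2\tanh t)U_t+\lambda\Big(\ell+\ln\sinh t-\frac{i\pi}2\Big)U=0,
$$

with $U=1$ and $U_t=0$ at $t=0$. For $\ell\ge0$ define

$$
\mathcal E=|U_t|^2+[1+\lambda(\ell+t)]\,|U|^2 .
$$

We use $2\tanh t-\coth t\le1$, $\;2|UU_t|\le\mathcal E$, and $t-\ln\sinh t=\ln2-\ln(1-e^{-2t})$. These give

$$
\partial_t\mathcal E\le\big[3+4\lambda-\lambda\ln(1-e^{-2t})\big]\mathcal E .
$$

The logarithm is integrable on $(0,\infty)$. Also, $\mathcal E(0)=1+\lambda\ell$ and $|U|^2\le\mathcal E/(1+\lambda\ell)$. For $\lambda\le1/8$ we conclude that

$$
|U|\le Ce^{7t/4}, \tag{A1}
$$

with $C$ independent of $\lambda$ and $\ell$.

**The remainder $\rho$.** Let $\mathrm{Re}\,\sigma\ge-5/4$. The ratio of successive coefficients in the series for $F_\sigma$ satisfies

$$
\frac{|\sigma/2+j|^2}{(j+1)\,|\sigma+\frac32+j|}\le\frac72\,\frac{|\sigma|/2+j}{j+1}.
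$$

Comparison with the binomial series gives

$$
|F_\sigma-1|\le Ce^{C|\sigma|}|q|^{-2}\qquad\text{for }|q|^2\ge7 .
$$

For $|q|^2\le7$ we write (21) as $(h\,\partial_t\varphi_\sigma)_t=\sigma(\sigma+1)h\varphi_\sigma$, with $h=\sinh t/\cosh^2t$, and integrate twice toward $t=0$. Gronwall's inequality bounds both $|\varphi_\sigma|/(1+|\ln t|)$ and $|t\,\partial_t\varphi_\sigma|$ by $Ce^{C|\sigma|^2}$.

Cauchy's estimate now controls the $\sigma$ derivatives for $\mathrm{Re}\,\sigma\ge-1$, and

$$
|R_\sigma|\le Ce^{C|\sigma|^2}\times
\begin{cases}1+\ln^2t, & |q|^2\le7,\\[2pt] e^{-t}, & |q|^2\ge7 .\end{cases}
$$

The measure in (24) is $dp/p^2=ih\,dt$, and $h=O(e^{-t})$. With (A1), the integral converges uniformly and $|\rho|\le Ce^{C|\sigma|^2}$. Finally, $F_\sigma=1+O(\sigma^2)$ implies $\rho(0)=0$, which supplies the extra factor of $|\sigma|$.

On all the contours used in section III B, $G$ decays at least like $e^{-|\sigma|^2/2\lambda}$. For small $\lambda$, these bounds therefore also justify the interchanges of limits and integrals leading to (25).

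## Appendix B: Data at the start of inflation

Let $g(p,p')$ be the solution of (11) in the variable $p$ which has $g=0$ and $(1+p^{-2})\partial_pg=1$ at $p=p'$. Define

$$
X_{p'}(z)=\int_{p'}^{p'+\infty}\frac{dp}{p^2}\,g(p,p')\,u_p(z).
$$

Equations (8)–(10) leave only the surface term at $p=p'$, so that $\mathcal LX_{p'}=u_{p'}$.

The functions (6) obey the closure relation

$$
\int_{1-i\infty}^{1+i\infty}\frac{dp}{2\pi i}\,\frac{u_p(z)\,u_{-p}(z')}{p^2}
=\int_{1-i\infty}^{1+i\infty}\frac{dp}{2\pi i}\,e^{p(z'-z)}\Big[\frac1{p^2}+\frac{z-z'}p-zz'\Big]=-zz'\,\delta(z-z') .
$$

It follows that

$$
\mathcal G(z,z')=-\int_{1-i\infty}^{1+i\infty}\frac{dp'}{2\pi i}\,\frac{u_{-p'}(z')}{p'^2}\,X_{p'}(z) \tag{B1}
$$

satisfies $\mathcal L\mathcal G=z^2\delta(z-z')$ in the sense of distributions.

After division by $1+p^2$, the lower order coefficients of (11) tend to zero at large $|p|$. Hence $|g(p'+r,p')|\le C_\delta e^{\delta r}$ for large $|p'|$ and any $\delta>0$, and the integrand of (B1) is $O(e^{p'(z'-z)}/p'^2)$. For $z>z'$ we may close the contour to the right, and we get zero. So (B1) is the exact retarded Green's function.

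The solution with given data at $z=w$ is

$$
\epsilon(z)=\big[\epsilon(w)\,\partial_{z'}\mathcal G(z,z')-\epsilon'(w)\,\mathcal G(z,z')\big]_{z'=w}. \tag{B2}
$$

It is unique, because integrating (3) turns the initial value problem into a Volterra equation with a locally integrable kernel.

For $z<z'$, bend the contour of (B1) at $1\pm2i$ so that it leaves at the angles $\pm3\pi/4$. The factor $e^{p'z'}$ then decays exponentially, while $g$ grows more slowly than any exponential. Deform the path defining $X_{p'}$ so that it follows this contour to $p=1$ and then runs along the real axis.

The first portion of the path contributes a function which is analytic at $z=0$. It has no linear term, since $u_p=1+O(z^2)$, so it adds only $O(z^2)$ to $\partial_N\epsilon$. The second portion contributes

$$
\int_1^\infty\frac{dp}{p^2}\,\widetilde U(p)\,u_p(z),\qquad
\widetilde U(p)=-\int\frac{dp'}{2\pi i}\,\frac{u_{-p'}(z')}{p'^2}\,g(p,p').
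$$

Both $\widetilde U$ and $\partial_{z'}\widetilde U$ solve (11), and so both have the form (13). The argument of section III A applies without change. Every solution (B2) therefore freezes and obeys (18) and (20), with constants determined by its initial data.

## References

[1] A.-C. Davis, K. Dimopoulos, T. Prokopec and O. Törnkvist, Phys. Lett. B **501**, 165 (2001), astro-ph/0007214.

[2] T. Prokopec, O. Törnkvist and R. P. Woodard, Phys. Rev. Lett. **89**, 101301 (2002), astro-ph/0205331; Annals Phys. **303**, 251 (2003), gr-qc/0205130.

[3] T. Prokopec and R. P. Woodard, "Dynamics of super-horizon photons during inflation with vacuum polarization," Annals Phys. **312**, 1 (2004), gr-qc/0310056.

[4] T. Prokopec and E. Puchwein, "Photon mass generation during inflation: de Sitter invariant case," astro-ph/0312274.

[5] E. Bianchi, S. Ployet, C. Sleight and M. Taronna, "Late-time electric screening in dS from EAdS loops," arXiv:2610.18782.

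[6] T. Prokopec, N. C. Tsamis and R. P. Woodard, "Stochastic inflationary scalar electrodynamics," arXiv:0707.0847.

[7] D. Glavan and G. Rigopoulos, "One-loop electromagnetic correlators of SQED in power-law inflation," arXiv:1909.11741.

[8] M. Loparco, J. Penedones and Y. Ulrich, "What is a photon in de Sitter spacetime?," arXiv:2505.00761.

[9] N. Belrhali, A. Poisson, S. Renaux-Petel and D. Werth, "Kontorovich-Lebedev-Fourier space for de Sitter correlators," arXiv:2604.15251.

[10] P. R. Anderson, C. Molina-París and E. Mottola, "Cosmological horizon modes and linear response in de Sitter spacetime," arXiv:0907.0823.

[11] J. J. Duistermaat and F. A. Grünbaum, "Differential equations in the spectral parameter," Commun. Math. Phys. **103**, 177 (1986).

[12] *NIST Digital Library of Mathematical Functions*, §§9.5, 9.7 and 15.8.
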